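\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\Delta}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title[Optimal resolvent estimates on the cubic lattice]
{Optimal weighted resolvent estimates for the Laplacian on the cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

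\begin{document}

\begin{abstract}
For the discrete Laplacian $\D$ on $\Z^d$, $d\ge3$, we find all pairs $(p,q)$ such that $u(\D-z)^{-1}v$ is bounded by $C\|u\|_p\|v\|_q$ uniformly in $z$. The admissible pairs include $p=q=4$ in dimension four, where the estimate was known only with a logarithmic loss. For $p=q$ we also find all H\"older exponents in $z$. The results are applied to Schr\"odinger operators with $\ell^p$ potentials.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $d\ge3$ and let $H=\D+V$ act in $\ell^2(\Z^d)$. Here $V$ is a real potential and
\[
(\D f)_n=\frac12\sum_{j=1}^d\bigl(f_{n+e_j}+f_{n-e_j}\bigr),
\]
with $e_1,\dots,e_d$ the unit vectors. The operator $\D$ has purely absolutely continuous spectrum $[-d,d]$, with thresholds at $-d,-d+2,\dots,d$. Put $R_0(z)=(\D-z)^{-1}$. This paper is about the estimate
\begin{equation}\label{main}
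\forall\,z\in\C\setminus[-d,d]:\qquad \|uR_0(z)v\|\le C\|u\|_p\|v\|_q ,
\end{equation}
where $\|\cdot\|$ is the operator norm on $\ell^2(\Z^d)$. The two weights can be interchanged, so we take $2\le p\le q\le\infty$.

We first recall what happens in $\R^d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For the Laplacian and $|z|=1$, the analogue of \eqref{main} holds when $\frac2{d+1}\le\frac1p+\frac1q\le\frac2d$ and $q<2d$. This is due to Kenig, Ruiz and Sogge \cite{KRS87} and Guti\'errez \cite{Gu04}.
\item For a non-elliptic, non-degenerate homogeneous operator of second order, it holds for all $z$ when $\frac1p+\frac1q=\frac2d$ and $q<2(d-1)$. This is due to Jeong, Kwon and Lee \cite{JKL16}.
\end{enumerate}
On the lattice both situations occur, the second one at the interior thresholds. In addition, the curvature of the Fermi surfaces degenerates.

In Theorem~\ref{T1} we determine exactly when \eqref{main} holds, in every dimension and including all endpoints. Theorem~\ref{T2} does the same for H\"older continuity in $z$ when $p=q$, and Theorem~\ref{T3} contains the consequences for $H$.

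\medskip
For $p=q$, the estimate \eqref{main} was proved by Korotyaev and M{\o}ller \cite{KM19} when $q<\frac{12}5$, $d=3$, and when $q<\frac{6d}{2d+1}$, $d\ge4$. Tadano and Taira \cite{TT19} reached $q\le\frac{2d}3$ for $d\ge4$, and showed that $q\le\frac{2(d+2)}3$ is necessary. Taira \cite{Ta21} obtained $q\le3$ for $d=3$. Recently Chen \cite{Ch26} proved the optimal range $q\le\frac{2(d+2)}3$ for $d\ge5$, and the range $q<4$ for $d=4$. For $d=q=4$ his bound grows like $|\log\dist(z,[-4,4])|^{1/2}$, and he leaves open whether this loss is needed \cite[Remark~1.4]{Ch26}.

For $p\ne q$, estimates away from the thresholds have been derived from the uniform Fourier decay of the Fermi surfaces by Taira \cite{Ta20,Ta21}, and for $d=3$ by Cuenin and Schippa \cite{CS22}. To our knowledge, the full range of \eqref{main} was not known in any dimension.

\subsection{Estimates of the free resolvent}
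Put
\[
q_d=\min\Bigl\{d,\frac{2(d+2)}3\Bigr\},
\]
so that $q_3=3$, $q_4=4$, and $q_d=\frac{2(d+2)}3<d$ for $d\ge5$.

\begin{theorem}\label{T1}
Let $d\ge3$ and $2\le p\le q\le\infty$. There is a constant $C$ such that \eqref{main} holds for all $u\in\ell^p(\Z^d)$, $v\in\ell^q(\Z^d)$ if and only if
\begin{equation}\label{range}
\frac1p+\frac1q\ge\frac2{q_d},\qquad q<2d,\qquad \frac dp+\frac{3d-2}q\ge3,
\end{equation}
and
\begin{equation}\label{except}
(d,p,q)\notin\bigl\{(3,2,\tfrac{14}3),\ (3,\tfrac{12}5,4),\ (4,3,6)\bigr\}.
\end{equation}
\end{theorem}

\begin{remarks}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $p=q$ the conditions reduce to $q\le q_d$. In particular $R_0(z)\colon\ell^{4/3}(\Z^4)\to\ell^4(\Z^4)$ is uniformly bounded, so the logarithm in \cite{Ch26} can be removed.
\item The third condition in \eqref{range} comes from the interior thresholds. It follows from the first two if $d\ge6$, but not if $d=3,4,5$.
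\item The case $p=2$ concerns the Green function. It says that $\sup_z\|R_0(z)\delta_0\|_r<\infty$ if and only if $r>\frac72$ for $d=3$, and $r>\frac{2d}{d-1}$ for $d\ge4$. By Young's inequality, \eqref{main} with $p=q$ then holds in Hilbert--Schmidt norm when $q<\frac{14}5$ for $d=3$, and $q<\frac{4d}{d+1}$ for $d\ge4$. We do not claim that this last range is optimal.
\end{enumerate}
\end{remarks}

\begin{theorem}\label{T2}
Let $d\ge3$, $q\ge2$ and $0<\gamma\le1$. There is a constant $C$ such that
\begin{equation}\label{holder}
\bigl\|u\bigl(R_0(z)-R_0(z')\bigr)v\bigr\|\le C|z-z'|^\gamma\|u\|_q\|v\|_q
\end{equation}
for all $u,v\in\ell^q(\Z^d)$ and all $z,z'$ with $\Im z\,\Im z'>0$ if and only if
\[
(1+\gamma)q\le q_d\qquad\text{and}\qquad(d,q,\gamma)\ne(4,2,1).
\]
\end{theorem}

In \cite{KM19}, \eqref{holder} was obtained for $\gamma<\frac6q-\frac52$ if $d=3$, and for $\gamma<\frac{2d}q-\frac{2d+1}3$ if $d\ge4$. The constants there are explicit, while ours are not.

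\subsection{Applications to Schr\"odinger operators}

\begin{theorem}\label{T3}
Let $d\ge3$ and let $V\in\ell^p(\Z^d)$ be real, with $1\le p\le q_d/2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The wave operators $W^\pm=\mathrm{s}\text{-}\lim_{t\to\pm\infty}e^{itH}e^{-it\D}$ exist and are complete. The singular spectrum of $H$ lies in a closed set of measure zero.
\item If $\|V\|_p$ is smaller than a constant depending only on $d$, then $H$ is unitarily equivalent to $\D$.
\item If $d\ge5$ and $p\le\frac{d+2}6$, then $H$ has finitely many eigenvalues, counted with multiplicity, and no singular continuous spectrum.
\end{enumerate}
\end{theorem}

Part (b) follows from \cite{Ta21,Ch26} except when $d=4$, $p=2$. Part (c) was proved in \cite{KM19} for $p<\frac{3d}{2d+4}$.

We close with some notation. Let $\T=\R/2\pi\Z$. For a function $m$ on $\T^d$, let $m(D)$ be convolution with $\check m(n)=(2\pi)^{-d}\int m(k)e^{-in\cdot k}dk$. Then $\D=h(D)$, where $h(k)=\sum_j\cos k_j$. For $(a,b)\in[0,\frac12]^2$ we write
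\begin{equation}\label{norms}
\|A\|_{a,b}=\|A\|_{\ell^r\to\ell^s},\qquad \frac1r=\frac12+a,\quad\frac1s=\frac12-b .
\end{equation}
By H\"older's inequality and its converse, \eqref{main} is equivalent to $\|R_0(z)\|_{1/q,1/p}\le C$. We also use the restricted weak type norm $[A]_{a,b}\le\|A\|_{a,b}$. It is the least constant such that
\[
|\langle Af,g\rangle|\le[A]_{a,b}\,|\Omega|^{\frac12+a}|\Omega'|^{\frac12+b}
\]
whenever $\Omega,\Omega'$ are finite, $|f|\le\one_\Omega$ and $|g|\le\one_{\Omega'}$. For a point $X=(a,b)$ we put $X'=(b,a)$, and $(X,Y)$ denotes an open segment. Constants implied by $\lesssim$ and $\sim$ depend only on $d$, on the exponents and on fixed cutoff functions.

\subsection{Plan of the paper}
In Section~\ref{S2} we localize the propagator to boxes on which each $\cos k_j$ has a fixed size. On a single box the logarithm in dimension four is absent, and the boxes can be added without loss by the Littlewood--Paley inequality, as is customary for degenerate surfaces (see e.g.\ \cite{CKZ07}). The main new estimate is the weak $\ell^4$ bound of Proposition~\ref{P4}, which takes over from uniform Fourier decay when $p\ne q$. Section~\ref{S3} proves the positive halves of Theorems~\ref{T1} and~\ref{T2}. There we use Bourgain's summation argument \cite{Bo85} in the manner of \cite{Gu04,BS11,JKL16}. Section~\ref{S4} proves the negative halves, and Section~\ref{S5} proves Theorem~\ref{T3}. Appendix~\ref{AA} contains a sublevel set estimate, and Appendix~\ref{AB} the interpolation tools.

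\section{Estimates for the free time evolution}\label{S2}

Let $k^0\in\T^d$ have no coordinate in $\frac\pi2\Z$, and put
\[
\mu_j=|\cos k_j^0|,\qquad \mu=\min_j\mu_j,\qquad \nu=\sqrt{1-\mu^2}=\max_j|\sin k_j^0|,\qquad l_j=\mu_j\nu .
\]
We number the coordinates so that $\mu=\mu_d$, and hence $\nu=|\sin k^0_d|$. Fix $\chi_0\in C_0^\infty(-\frac1{50},\frac1{50})$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-\frac1{100},\frac1{100}]$. Define
\[
I_j=\Bigl\{k:|k-k_j^0|\le\frac{l_j}{50}\Bigr\},\qquad
\chi_j(k)=\chi_0\Bigl(\frac{k-k_j^0}{l_j}\Bigr),\qquad \chi(k)=\prod_{j=1}^d\chi_j(k_j).
\]
We call $Q=\prod_jI_j$ a \emph{box} and $\chi$ its cutoff. On the doubled interval $2I_j$,
\begin{equation}\label{box}
|\cos k-\cos k_j^0|\le\frac{\mu_j}{25},\qquad|\sin k-\sin k_j^0|\le\frac{\mu_j^2\nu}{20}.
\end{equation}
To each box we attach the exponent
\[
\rho=d\quad\text{if }\mu\ge\nu,\qquad\qquad\rho=q_d\quad\text{if }\mu<\nu .
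\]
All estimates below are uniform in the box.

The kernel of $e^{it\D}\chi(D)$ is $\prod_jK_j(t,n_j)$, where
\[
K_j(t,x)=\frac1{2\pi}\int_{I_j}e^{i(t\cos k-xk)}\chi_j(k)\,dk,\qquad x\in\R .
\]
If the equation $\sin\kappa_j=-x/t$ has a solution $\kappa_j\in I_j$, necessarily unique, put
\[
K_j^0(t,x)=e^{-\frac{i\pi}4\sign\cos k_j^0}\,\frac{\chi_j(\kappa_j)}{\sqrt{2\pi t|\cos\kappa_j|}}\,e^{i(t\cos\kappa_j-x\kappa_j)} .
\]
Otherwise put $K_j^0=0$. Finally, for $t>0$ let
\[
\tau_j=t\mu_j^3\nu^2,\qquad
W_j(t,x)=\frac{l_j}{(1+\tau_j)^{1/2}}\Bigl(1+\frac{l_j|x+t\sin k_j^0|}{1+\tau_j}\Bigr)^{-2}.
\]

\begin{lemma}\label{L1d}
We have $|K_j|\lesssim W_j$. If $\tau_j\ge1$, then $|K_j-K_j^0|\lesssim\tau_j^{-1}W_j$.
\end{lemma}

\begin{proof}
Substitute $k=k_j^0+l_jy$. Up to a unimodular factor,
\[
K_j=\frac{l_j}{2\pi}\int e^{i(\tau_j\phi(y)-wy)}\chi_0(y)\,dy,\qquad w=l_j(x+t\sin k_j^0),
\]
where $\phi(0)=\phi'(0)=0$ and $\phi''(y)=-\mu_j^{-1}\cos(k_j^0+l_jy)$. For $|y|\le\frac1{25}$ we have $|\phi''|\sim1$, and each derivative of $\phi$ is bounded uniformly in the box.

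If the phase has no stationary point with $|y|\le\frac1{25}$, its derivative is $\gtrsim\tau_j+|w|$ in modulus on the support of $\chi_0$. Then $K_j^0=0$, and integration by parts gives $|K_j|\lesssim l_j(1+\tau_j+|w|)^{-2}\le(1+\tau_j)^{-3/2}(1+\tau_j)W_j$. Integrating by parts once more gains a further factor $(1+\tau_j)^{-1}$, and both claims follow. If there is such a point, then $|w|\lesssim\tau_j$. In this case the claims follow from the trivial bound for $\tau_j\le1$, and from the stationary phase formula \cite[Section~7.7]{Ho90} for $\tau_j\ge1$.
\end{proof}

For $T\ge1$ put
\[
\tau=T\mu^3\nu^2,\qquad \cW(x)=\int_T^{2T}\prod_{j=1}^dW_j(t,x_j)\,dt .
\]

\begin{lemma}\label{LW}
We have
\[
\sup_x\cW(x)\lesssim T^{1-\rho/2},\qquad\int_{\R^d}\cW^4dx\lesssim(1+\tau)^2\nu^{d-4}T^{2-d}.
\]
\end{lemma}

\begin{proof}
For $t\in[T,2T]$ the definition of $W_j$ gives
\begin{gather*}
W_j\le\min\{\mu_j,(T\mu_j)^{-1/2}\},\qquad\int W_j^4\,dx\lesssim\frac{l_j^3}{1+\tau_j}\le\frac\nu T,\\
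\int W_d\,dx\lesssim(1+\tau)^{1/2},\qquad\int_T^{2T}W_d\,dt\lesssim\frac{(1+\tau)^{1/2}}\nu .
\end{gather*}
The last bound uses $|\sin k_d^0|=\nu$.

If $\mu\ge\nu$, then all $\mu_j\sim1$, and so $\cW\lesssim T^{1-d/2}$. If $\mu<\nu$, then $\nu\sim1$ and
\[
W_j\le\min\{T^{-1/3},(T\mu)^{-1/2}\}\lesssim T^{-1/3}(1+\tau)^{-1/6}.
\]
We use this for $j<d$ and integrate $W_d$ in $t$. The result is
\[
\cW\lesssim T^{-\frac{d-1}3}(1+\tau)^{\frac{4-d}6}.
\]
For $d\ge4$ this is at most $T^{-(d-1)/3}$. For $d=3$ it is $\lesssim T^{-1/2}$, since $\tau\le T$. In both cases the exponent equals $1-q_d/2$.

For the second claim, H\"older's inequality gives
\[
\cW^4\le\Bigl(\int_T^{2T}W_d\,dt\Bigr)^3\int_T^{2T}W_d\prod_{j<d}W_j^4\,dt,
\]
and we integrate this in $x$.
\end{proof}

We now estimate the operators
\[
G_T=\int_T^{2T}\beta(t)e^{it\D}\chi(D)\,dt,\qquad T\ge1 .
\]

\begin{proposition}\label{PG}
If $\beta$ is measurable and $|\beta|\le1$, then $\|G_T\|_{0,0}\le T$ and
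\begin{align}
\|G_T\|_{\frac12,\frac12}&\lesssim T^{1-\rho/2},\label{E}\\
\|G_T\|_{0,\frac12}&\lesssim T^{1/2}\nu^{d/2-1},\label{Z}\\
[G_T]_{0,\frac1\rho}&\lesssim T^{1/2}.\label{S}
\end{align}
\end{proposition}

\begin{proof}
The first bound is trivial, and \eqref{E} follows from Lemmas~\ref{L1d} and~\ref{LW}.

The multiplier of $G_T$ is $g(h)\chi$, where $\|g\|_{L^2(\R)}^2\le2\pi T$. The norm in \eqref{Z} is a constant times the $L^2$ norm of this multiplier. We use $h$ as a variable in place of $k_d$. Since $|\partial_dh|\sim\nu$ on $Q$ and $l_j\le\nu$, we get $\int|g(h)\chi|^2dk\lesssim T\nu^{d-2}$.

For \eqref{S} we follow \cite{BS11}. Write
\[
G_T^*G_T=T\int_{-T}^T\tilde\beta(t)e^{it\D}\chi^2(D)\,dt,\qquad|\tilde\beta|\le1 .
\]
The part $|t|\le1$ of the integral is bounded on $\ell^2$. Split the rest dyadically in $|t|$. The first bound and \eqref{E} apply to the pieces, since $\chi_0^2$ has the same properties as $\chi_0$ and negative times are handled by taking adjoints. Lemma~\ref{Lint}(b) gives $[G_T^*G_T]_{1/\rho,1/\rho}\lesssim T$. Thus $\|G_Tf\|_2\lesssim T^{1/2}|\Omega|^{\frac12+\frac1\rho}$ for $|f|\le\one_\Omega$. By symmetry this implies \eqref{S}.
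\end{proof}

The next estimate uses the oscillation in $t$. Put
\[
\Gamma_3(\Lambda)=(1+\Lambda)^{1/2},\qquad\Gamma_4(\Lambda)=\log(2+\Lambda),\qquad\Gamma_d(\Lambda)=1\quad(d\ge5).
\]

\begin{proposition}\label{P4}
Let $\beta(t)=e^{-itz}$ with $\Im z\le0$. Then the kernel $G$ of $G_T$ satisfies
\begin{equation}\label{weak4}
\|G\|_{\ell^{4,\infty}}^4\lesssim T^{2-d}\nu^{d-6}\,\Gamma_d(T\nu^4).
\end{equation}
Consequently
\begin{equation}\label{F}
[G_T]_{\frac14,\frac12}\lesssim T^{\frac12-\frac d4}\nu^{\frac d4-\frac32}\,\Gamma_d(T\nu^4)^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
Since $|(G*f)_n|\lesssim\|G\|_{\ell^{4,\infty}}|\Omega|^{3/4}$ for $|f|\le\one_\Omega$, it is enough to prove \eqref{weak4}.

\emph{Step 1: reduction to the leading term.} The formula
\[
G(x)=\int_T^{2T}e^{-itz}\prod_jK_j(t,x_j)\,dt
\]
extends $G$ to a function on $\R^d$ with Fourier support in $Q$. By Lemma~\ref{Lsam}, we may estimate its norm in $L^{4,\infty}(\R^d)$ instead. If $\tau\le1$, the claim follows from $|G|\lesssim\cW$ and Lemma~\ref{LW}.

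Let $\tau\ge1$, and define $G^0$ like $G$, with $K_j^0$ in place of $K_j$. As $\tau_j\ge\tau$, Lemma~\ref{L1d} gives $|G-G^0|\lesssim\tau^{-1}\cW$. By Lemma~\ref{LW}, this error satisfies the required bound.

\emph{Step 2: the integral in $t$.} Fix $x$ and let $\lambda=\Re z$. The set
\[
\cJ(x)=\{t\in[T,2T]:-x_j/t\in\sin I_j\text{ for all }j\}
\]
is an interval. By \eqref{box} with $j=d$, its length is $\lesssim T\mu^2$. On $\cJ(x)$ the integrand of $G^0$ has the phase
\[
\psi(t)=\sum_j(t\cos\kappa_j-x_j\kappa_j)-\lambda t .
\]
With $\kappa=(\kappa_1,\dots,\kappa_d)$ we compute
\begin{equation}\label{psi}
\psi'(t)=h(\kappa)-\lambda,\qquad\psi''(t)=\frac{\cK(\kappa)}t,\qquad\text{where}\quad\cK(k)=\sum_{j=1}^d\frac{\sin^2k_j}{\cos k_j}.
\end{equation}
Each $\kappa_j$ is monotone in $t$. Hence the supremum and the total variation of the amplitude are $\lesssim\prod_j(T\mu_j)^{-1/2}$, and
\begin{equation}\label{G0}
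|G^0(x)|\lesssim\mathcal I(x)\prod_j(T\mu_j)^{-1/2},\qquad
\mathcal I(x)=\sup_{\cJ'\subset\cJ(x)}\Bigl|\int_{\cJ'}e^{i\psi}dt\Bigr|,
\end{equation}
where $\cJ'$ runs over subintervals.

Since $\cos\kappa_j=\pm(1-x_j^2/t^2)^{1/2}$, the function $\psi''$ is semialgebraic in $(t,x)$. The number of components of the fibres of a semialgebraic set is uniformly bounded \cite[Section~9.3]{BCR98}. So $\cJ(x)$ is a union of at most $N=N(d)$ intervals on which $\psi'$ is monotone.

\emph{Step 3: the level sets of $\mathcal I$.} Let $L>0$. By \eqref{vdc}, there is a constant $C_1$ such that $\mathcal I(x)>C_1L$ implies that the set
\[
\Sigma=\{t\in\cJ(x):|\psi'(t)|\le1/L\}
\]
has measure at least $2L$. In particular $L\lesssim T\mu^2$. By piecewise monotonicity, $\int_\Sigma|\psi''|\,dt\le2N/L$. Hence $|\psi''|\le2N/L^2$ on a subset of $\Sigma$ of measure at least $L$.

We integrate this over $x$, and for fixed $t$ substitute $x_j=-t\sin k_j$. By \eqref{psi},
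\[
L\,|\{\mathcal I>C_1L\}|\lesssim T^{d+1}\prod_j\mu_j\cdot\bigl|\{k\in Q:|h-\lambda|\le\delta_1,\ |\cK|\le\delta_2\}\bigr|,
\]
where $\delta_1=1/L$ and $\delta_2=4NT/L^2$. The bound $L\lesssim T\mu^2$ gives $\delta_1\lesssim\mu^2\delta_2$ and $\nu^4/(\mu\delta_2)\lesssim T\nu^4$. Lemma~\ref{Lsub} therefore yields
\[
L^4\,|\{\mathcal I>C_1L\}|\lesssim T^{d+2}\nu^{d-6}\,\Gamma_d(T\nu^4)\prod_j\mu_j^2 .
\]
Together with \eqref{G0}, this proves \eqref{weak4}.
\end{proof}

\section{Estimates on the free resolvent}\label{S3}

By complex conjugation and continuity, it suffices to consider $\Im z<0$. Then
\begin{equation}\label{rep}
R_0(z)\chi(D)=-i\int_0^1e^{-itz}e^{it\D}\chi(D)\,dt-i\sum_{T=1,2,4,\dots}G_T,
\end{equation}
with $\beta(t)=e^{-itz}$. The first term is a contraction on $\ell^2$, so all its norms $\|\cdot\|_{a,b}$ are at most $1$.

\begin{lemma}\label{Ldiag}
Let $0\le\gamma<\frac\rho2-1$ and $A=\int_0^\infty\beta(t)e^{it\D}\chi(D)\,dt$, where $\beta$ is integrable and $|\beta(t)|\le t^\gamma$. Put
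\[
X=\Bigl(\frac{1+2\gamma}{2(\rho-1)},\ \frac{2(1+\gamma)}\rho-\frac{1+2\gamma}{2(\rho-1)}\Bigr).
\]
Then $[A]_X\lesssim1$, and $\|A\|_{a,b}\lesssim1$ for every $(a,b)\in(X,X')$.
\end{lemma}

\begin{proof}
Decompose $A$ as in \eqref{rep}. By \eqref{S} and \eqref{E}, the dyadic pieces are $O(T^{\gamma+1/2})$ at $(0,\frac1\rho)$ and $O(T^{\gamma+1-\rho/2})$ at $(\frac12,\frac12)$. Lemma~\ref{Lint}(b), with $\theta=\frac{1+2\gamma}{\rho-1}<1$, gives the bound at $X$. Since $X\ne X'$, Lemma~\ref{Lint}(c) gives the rest.
\end{proof}

Take $\gamma=0$ and the midpoint $(\frac1\rho,\frac1\rho)$ of the segment. Since $\rho\ge q_d$, Lemma~\ref{LLP} now gives \eqref{main} for $p=q=q_d$. This already covers the endpoint in dimension four.

\begin{proof}[Proof of sufficiency in Theorem~\ref{T2}]
Suppose first that $\gamma<\frac{q_d}2-1$. For $\Im z,\Im z'<0$ we have
\[
|e^{-itz}-e^{-itz'}|\le\min\{2,t|z-z'|\}\le2t^\gamma|z-z'|^\gamma .
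\]
We apply Lemma~\ref{Ldiag} at the midpoint of the segment, and then Lemma~\ref{LLP}. This gives \eqref{holder} for $q=q_d/(1+\gamma)>2$, and hence for all smaller $q$.

The only remaining case is $(d,q,\gamma)=(3,2,\frac12)$. The kernel of $e^{it\D}$ has modulus $\prod_j|J_{n_j}(t)|$, where $J_m$ is the Bessel function. For $t\ge1$ and $m\in\Z$ one has $|J_m(t)|\le t^{-1/4}|t-|m||^{-1/4}$, by \cite[Proposition~A.3]{KM19}. H\"older's inequality gives $\int_T^{2T}\prod_{j=1}^3|J_{n_j}(t)|\,dt\lesssim T^{-1/2}$. So the kernel of $R_0(z)-R_0(z')$ is bounded by a constant times
\[
\min\{1,|z-z'|\}+\sum_{T=1,2,4,\dots}\min\{1,T|z-z'|\}\,T^{-1/2}\lesssim|z-z'|^{1/2}.\qedhere
\]
\end{proof}

We turn to unequal exponents. Put
\[
\omega(a,b)=(3d-2)a+db-3,\qquad a_1=\frac1{2(d-1)}.
\]
With $a=1/q\le b=1/p$, the conditions \eqref{range} read
\begin{equation}\label{range2}
a+b\ge\frac2{q_d},\qquad a>\frac1{2d},\qquad\omega(a,b)\ge0 .
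\end{equation}
We need the points
\[
B=\Bigl(\frac1{2d},\frac3{d+2}-\frac1{2d}\Bigr),\qquad P_1=\Bigl(a_1,\frac2d-a_1\Bigr),\qquad
P_2=\begin{cases}(\frac3{14},\frac12),&d=3,\\[2pt](\frac18,\frac7{16}),&d=4,\\[2pt](\frac1{10},\frac{17}{50}),&d=5.\end{cases}
\]
Both $P_1$ and $P_2$ lie on the line $\omega=0$. The exceptions \eqref{except} are $P_2$ for $d=3$, and $P_1$ for $d=3,4$.

\begin{proposition}\label{Pseg}
The bound $\|R_0(z)\chi(D)\|_{a,b}\lesssim1$ holds, uniformly in $z$ and in the box, at each point of the following segments:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(B,B')$, if $\rho<d$;
\item $(P_2,P_1)$ and $(P_1,P_1')$, if $\rho=d\le5$;
\item $(B,B')$, if $\rho=d\ge6$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Here $d\ge5$, $\nu\sim1$ and $\frac1\rho=\frac3{2(d+2)}$. By \eqref{S} and \eqref{F}, the pieces $G_T$ are $O(T^{1/2})$ at $(0,\frac1\rho)$ and $O(T^{\frac12-\frac d4})$ at $(\frac14,\frac12)$. Lemma~\ref{Lint}(b), with $\theta=2/d$, gives a restricted weak type bound at
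\[
\Bigl(1-\frac2d\Bigr)\Bigl(0,\frac3{2(d+2)}\Bigr)+\frac2d\Bigl(\frac14,\frac12\Bigr)=B .
\]
The same bound holds at $B'$, and we apply Lemma~\ref{Lint}(c).

For (b) and (c) we have $\rho=d$. Put $\Lambda=T\nu^4$ and consider the two inequalities
\begin{equation}\label{two}
[G_T]_{a,b}\lesssim\nu^{\omega(a,b)}\Lambda^{\frac12-(d-1)a},\qquad
[G_T]_{a,b}\lesssim\nu^{\omega(a,b)}\Lambda^{\frac12-da}\,\Gamma_d(\Lambda)^a .
\end{equation}
At $(0,\frac1d)$ both are \eqref{S}, and at $(0,\frac12)$ both are \eqref{Z}. The first one at $(\frac12,\frac12)$ is \eqref{E}, and the second one at $(\frac14,\frac12)$ is \eqref{F}. The logarithms of the right-hand sides are affine in $(a,b)$. By Lemma~\ref{Lint}(a), both inequalities hold in the triangle
\[
\mathcal T=\Bigl\{a\ge0,\quad\frac1d+\frac{2(d-2)}d\,a\le b\le\frac12\Bigr\},
\]
whose vertices are $(0,\frac1d)$, $(0,\frac12)$ and $(\frac14,\frac12)$.

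Let $a_0=\frac15$ if $d=3$, and $a_0=\frac1{2d}$ if $d\ge4$. The first bound in \eqref{two} is summable over dyadic $\Lambda\le1$ if $a<a_1$. The second is summable over dyadic $\Lambda\ge1$ if $a>a_0$. Hence
\begin{equation}\label{good}
[R_0(z)\chi(D)]_{a,b}\lesssim1\qquad\text{if }(a,b)\in\mathcal T,\quad a_0<a<a_1,\quad\omega(a,b)\ge0 .
\end{equation}

(b) Lemma~\ref{Ldiag} with $\gamma=0$ gives the claim on $(P_1,P_1')$, and a restricted weak type bound at $P_1$. The point $P_2$ lies strictly above the slanted side of $\mathcal T$, and its first coordinate belongs to $[a_0,a_1)$. So \eqref{good} applies to all points of $(P_2,P_1)$ close to $P_2$. Lemma~\ref{Lint}(c) gives the claim on $(P_2,P_1)$.

(c) The point $B$ is interior to $\mathcal T$, because $(d-2)(d-4)>0$. Moreover
\[
\omega(B)=\frac{d^2-5d-2}{d(d+2)}>0 .
\]
So \eqref{good} applies to all points of $(B,B')$ close to $B$. We conclude by symmetry and Lemma~\ref{Lint}(c).
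\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T1}]
Let $(a,b)$, with $a\le b$, satisfy \eqref{range2} and not be one of the exceptions. If $b=\frac12$, all three inequalities in \eqref{range2} are strict, and we may lower $a$ and $b$ slightly. So assume $b<\frac12$. By Lemma~\ref{LLP}, it suffices to bound $\|R_0(z)\chi(D)\|_{a,b}$ uniformly in the box. These norms are non-increasing in $a$ and $b$. It is therefore enough to find, in each case of Proposition~\ref{Pseg}, a point of the listed segments whose coordinates are at most $a$ and $b$.

In cases (a) and (c), such a point exists because $a+b\ge\frac3{d+2}$ and $b\ge a>\frac1{2d}$. In case (b) there are three possibilities.
\begin{itemize}
\item If $a<a_1$, lower $b$ until $\omega=0$. By \eqref{range2} and $b<\frac12$, the number $a$ exceeds the first coordinate of $P_2$. So we reach a point of $(P_2,P_1)$.
\item If $a=a_1$, note that $(a,b)\ne P_1$. For $d=3,4$ this is \eqref{except}, and for $d=5$ it follows from $a+b\ge\frac37$. Thus $\omega(a,b)>0$. We lower $a$ slightly and argue as before.
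\item If $a>a_1$, then also $b>a_1$, and $a+b\ge\frac2d$. So there is a suitable point in $(P_1,P_1')$.\qedhere
\end{itemize}
\end{proof}

\section{Optimality of the exponents}\label{S4}

We begin with two Knapp examples. The second one is due to Tadano and Taira \cite{TT19}. Let $\Phi\not\equiv0$ be a non-negative smooth bump function with small support near $0\in\R^d$. For small $\delta>0$, let $f$ be the inverse Fourier transform of
\[
\Phi\bigl(\delta^{-1/2}k\bigr)\qquad\text{or}\qquad
\Phi\Bigl(\frac{x_1}{\delta^{1/3}},\dots,\frac{x_{d-1}}{\delta^{1/3}},\frac{x_1+\dots+x_d}\delta\Bigr),\quad x_j=k_j-\frac\pi2 .
\]
We take the first function if $d\le4$, and the second if $d\ge5$. On its support $|h-\lambda|\le\delta$, with $\lambda=d$ and $\lambda=0$ respectively. The substitution $x\mapsto(x_1,\dots,x_{d-1},\sum x_j)$ is an automorphism of $\T^d$. So in both cases scaling gives
\begin{equation}\label{knapp}
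\|f\|_r\sim\delta^{\frac{q_d}2(1-\frac1r)},\qquad1\le r\le\infty .
\end{equation}

\begin{proof}[Proof of necessity in Theorem~\ref{T2}]
The spectral theorem gives
\[
\Im\bigl\langle\bigl(R_0(\lambda+2i\delta)-R_0(\lambda+4i\delta)\bigr)f,f\bigr\rangle\ge\Bigl(\frac25-\frac14\Bigr)\frac{\|f\|_2^2}\delta .
\]
By \eqref{holder}, the left-hand side is $\lesssim\delta^\gamma\|f\|_r^2$, where $\frac1r=\frac12+\frac1q$. Thus $\delta^{q_d/q}\lesssim\delta^{1+\gamma}$ by \eqref{knapp}, which means that $(1+\gamma)q\le q_d$.

If \eqref{holder} held with $(d,q,\gamma)=(4,2,1)$, then $\int_{\T^4}(h-z)^{-2}dk$ would be bounded. But this integral diverges as $z\downarrow4$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{T1}]
Assume that $\sup_z\|R_0(z)\|_{a,b}<\infty$, and let $r,s$ be as in \eqref{norms}. By Stone's formula,
\begin{equation}\label{stone}
\|g(\D)\|_{a,b}\lesssim\|g\|_{L^1(\R)}
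\end{equation}
for continuous, compactly supported $g$.

\emph{The first condition.} Choose $g=1$ on $[\lambda-\delta,\lambda+\delta]$ with $\|g\|_1\lesssim\delta$. Then $g(\D)f=f$, so $\|f\|_s\lesssim\delta\|f\|_r$. By \eqref{knapp}, $a+b\ge2/q_d$.

For the other conditions we use the energy $d-2$. For smooth $\Phi$ supported away from the critical points of $h$, let
\[
\sigma(\Phi)=\int_{h=d-2}\Phi\,\frac{dS}{|\nabla h|}.
\]
Suppose that $\Phi$ is supported in a cube of side $O(\epsilon)$, with $\epsilon\le1$. Bernstein's inequality gives $|(g(\D)\check\Phi)_0|\lesssim\epsilon^{d/s}\|g(\D)\check\Phi\|_s$. Letting $g$ approach the Dirac mass at $d-2$ in \eqref{stone}, we obtain
\begin{equation}\label{test}
|\sigma(\Phi)|\lesssim\epsilon^{d(\frac12-b)}\|\check\Phi\|_r .
\end{equation}
We shall also use the following consequence of Mazur's lemma.
\begin{itemize}
\item[(M)] Let $1<r<\infty$. A bounded sequence in $\ell^r$ or $L^r$ that tends to zero uniformly is weakly null. Hence it has finite convex combinations of arbitrarily small norm.
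\end{itemize}
Fix $\phi\in C_0^\infty(-\frac12,\frac12)$ with $\phi=1$ near $0$.

\emph{The second condition.} Fix $\Phi_0$ with $\sigma(\Phi_0)=1$, and let $\Phi_N=\Phi_0\,\phi(N(h-d+2))$. Then $\sigma(\Phi_N)=1$ and $\|\partial^\alpha\Phi_N\|_{L^2}\lesssim N^{|\alpha|-1/2}$. By the Plancherel and Cauchy--Schwarz inequalities,
\[
\|\check\Phi_N\|_2\lesssim N^{-1/2},\qquad\|\check\Phi_N\|_1\lesssim N^{(d-1)/2},
\]
and therefore $\|\check\Phi_N\|_r\lesssim N^{da-1/2}$. If $a\le\frac1{2d}$, then (M) contradicts \eqref{test} with $\epsilon=1$.

\emph{The third condition.} Let $x=(x',x_d)=k-(0,\dots,0,\pi)$. Then
\[
h=d-2+\tfrac12(x_d^2-|x'|^2)+O(|x|^4).
\]
In the region $\epsilon<|x'|<2\epsilon$, $0<x_d<3\epsilon$, with $\epsilon$ small, the surface $h=d-2$ is a graph $x_d=|x'|+O(\epsilon^3)$, and $|\partial_dh|\sim\epsilon$ on it. Take a non-negative radial function $\zeta\not\equiv0$ in $C_0^\infty(\{1<|\xi'|<2\})$, and put
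\[
\Psi_M(\xi)=\zeta(\xi')\,\phi\bigl(M(\xi_d-|\xi'|)\bigr),\qquad M\ge1 .
\]
If $M\le c\epsilon^{-2}$ with a small constant $c$, the second factor of $\Psi_M(x/\epsilon)$ equals $1$ on the graph. Hence
\begin{equation}\label{mass}
\sigma\bigl(\Psi_M(x/\epsilon)\bigr)\sim\epsilon^{d-2}.
\end{equation}

Let $\check\Psi_M$ be the inverse Fourier transform on $\R^d$. We integrate first in $\xi_d$, and then use polar coordinates in $\xi'$ and the asymptotics of the Fourier transform of the sphere. For every $N$ this gives
\[
|\check\Psi_M(y)|\le C_NM^{-1}\Bigl(1+\frac{|y_d|}M\Bigr)^{-N}(1+|y_d|)^{-\frac{d-2}2}\bigl(1+\bigl||y'|-|y_d|\bigr|\bigr)^{-N}.
\]
Since $r\le2$, it follows that
\begin{equation}\label{Psi}
\|\check\Psi_M\|_{L^r}\lesssim M^{(d-1)a-\frac12},\qquad\|\check\Psi_M\|_{L^\infty}\lesssim M^{-1}.
\end{equation}

Let $\Psi$ be a finite convex combination of functions $\Psi_M$ with $M\le c\epsilon^{-2}$, and let $\Phi(k)=\Psi(x/\epsilon)$. Then $|\check\Phi(n)|=\epsilon^d|\check\Psi(\epsilon n)|$. By Lemma~\ref{Lsam},
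\begin{equation}\label{samp}
\|\check\Phi\|_r\lesssim\epsilon^{d(\frac12-a)}\|\check\Psi\|_{L^r}.
\end{equation}
Combining \eqref{test}, \eqref{mass} and \eqref{samp}, we get
\begin{equation}\label{cone}
\epsilon^{d(a+b)-2}\lesssim\|\check\Psi\|_{L^r}.
\end{equation}
For $\Psi=\Psi_M$ with $M=c\epsilon^{-2}$, \eqref{Psi} turns this into $\epsilon^{\omega(a,b)}\lesssim1$. Thus $\omega(a,b)\ge0$.

\emph{The exceptional points.} At $P_1$ the left-hand side of \eqref{cone} equals $1$, and by \eqref{Psi} the functions $\check\Psi_M$ satisfy the hypotheses of (M). Choose a convex combination of small norm, and then choose $\epsilon$ small. This contradicts \eqref{cone}.

Finally, let $d=3$ and $(a,b)=(\frac3{14},\frac12)$. Put $\Phi_\epsilon=\epsilon^{-1}\Psi_M(x/\epsilon)$ with $M=c\epsilon^{-2}$. By \eqref{mass}, \eqref{Psi} and \eqref{samp},
\[
\sigma(\Phi_\epsilon)\sim1,\qquad\|\check\Phi_\epsilon\|_r\lesssim\epsilon^{\frac32-7a}=1,\qquad\|\check\Phi_\epsilon\|_\infty\lesssim\epsilon^4 .
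\]
For $b=\frac12$, the inequality \eqref{test} says that $|\sigma(\Phi)|\lesssim\|\check\Phi\|_r$, whatever the size of the support. This contradicts (M).
\end{proof}

\section{Schr\"odinger operators}\label{S5}

We use the Birman--Schwinger method, following \cite[Section~4]{KM19}. Let
\[
v_1=|V|^{1/2},\qquad v_2=\sign(V)\,v_1,\qquad Y_0(z)=v_1R_0(z)v_2 .
\]

\begin{proof}[Proof of Theorem~\ref{T3}]
If $V$ has finite support, then $Y_0$ has finite rank, and by Theorem~\ref{T2} it is uniformly continuous in each half-plane. By Theorem~\ref{T1}, a general $Y_0$ is a uniform limit of such functions. Hence $Y_0(z)$ is compact and extends continuously to each closed half-plane. For non-real $z$ the operator $I+Y_0(z)$ is invertible, and
\begin{equation}\label{resid}
v_1(H-z)^{-1}v_1=(I+Y_0(z))^{-1}v_1R_0(z)v_1 .
\end{equation}
Let $\cN$ be the set of $\lambda\in\R$ for which $I+Y_0(\lambda+i0)$ is not invertible. By the boundary version of the analytic Fredholm theorem \cite[Section~1.8]{Ya92}, $\cN$ is closed and has measure zero.

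(a) Let $J$ be an open interval with compact closure in $\R\setminus\cN$. Then \eqref{resid} is bounded for $\Re z\in J$ and $0<\Im z\le1$. So $v_1$ is $H$-smooth on $J$, while $v_2$ is $\D$-smooth. By \cite[Theorems~XIII.30 and~XIII.31]{RS78}, the local wave operators exist and map the range of $\one_J(\D)$ unitarily onto the range of $\one_J(H)$. In particular $H$ is absolutely continuous on $J$. Exhausting $\R\setminus\cN$ by such intervals proves (a).

(b) If $\|V\|_p$ is small, then $\|Y_0\|\le\frac12$ by Theorem~\ref{T1}. So $\cN$ is empty and $W^\pm$ are unitary.

(c) By Theorem~\ref{T2}, $Y_0$ is Lipschitz continuous in the closed upper half-plane, with some constant $L$. Suppose that $f=-Y_0(\lambda+i0)f$. In the identity
\[
\epsilon\|R_0(\lambda+i\epsilon)v_2f\|_2^2=\Im\langle Y_0(\lambda+i\epsilon)f,\sign(V)f\rangle,
\]
the right-hand side vanishes at $\epsilon=0$, so it is at most $L\epsilon\|f\|_2^2$. By the spectral theorem, $g=-\lim_{\epsilon\downarrow0}R_0(\lambda+i\epsilon)v_2f$ exists in $\ell^2$. It satisfies $v_1g=f$, $Hg=\lambda g$, and
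\begin{equation}\label{eig}
\|g\|_2^2\le L\|v_1g\|_2^2 .
\end{equation}
Conversely, let $Hg=\lambda g$ and $f=v_1g$. Since $\D$ has no eigenvalues,
\[
R_0(\lambda+i\epsilon)v_2f=-R_0(\lambda+i\epsilon)(\D-\lambda)g\longrightarrow-g .
\]
So every eigenfunction arises in the above way and obeys \eqref{eig}, and $\cN$ is the set of eigenvalues of $H$. As $v_1$ is compact, \eqref{eig} cannot hold along an infinite orthonormal sequence. Hence the eigenfunctions span a finite-dimensional space, and $\cN$ is finite. The singular continuous spectrum lies in $\cN$, so it is empty.
\end{proof}

\appendix

\section{A sublevel set estimate}\label{AA}

Let $\psi$ be a real $C^2$ function on an interval $\cJ$, and suppose that $\cJ$ is a union of $N$ intervals on which $\psi'$ is monotone. By van der Corput's first derivative test, for every subinterval $\cJ'$ and every $\delta>0$,
\begin{equation}\label{vdc}
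\Bigl|\int_{\cJ'}e^{i\psi}dt\Bigr|\le\frac{CN}\delta+|\{t\in\cJ:|\psi'(t)|\le\delta\}| .
\end{equation}

\begin{lemma}\label{Lsub}
Let $Q$ be a box, $\lambda\in\R$ and $0<\delta_1\lesssim\mu^2\delta_2$. With $\cK$ as in \eqref{psi},
\[
\bigl|\{k\in Q:|h-\lambda|\le\delta_1,\ |\cK|\le\delta_2\}\bigr|\lesssim\delta_1\delta_2\,\nu^{d-6}\,\Gamma_d\Bigl(\frac{\nu^4}{\mu\delta_2}\Bigr)\prod_j\mu_j .
\]
\end{lemma}

\begin{proof}
Introduce the functions
\[
U_1=\frac h{\mu\nu^2},\qquad
U_2=\frac{\mu^2\cK+(1+\mu^2)h}{\mu\nu^4}=\frac1{\mu\nu^4}\sum_j\Bigl(\cos k_j+\frac{\mu^2}{\cos k_j}\Bigr).
\]
On the set to be estimated, they take values in intervals of lengths
\[
\epsilon_1\sim\frac{\delta_1}{\mu\nu^2},\qquad\epsilon_2\sim\frac{\mu\delta_2}{\nu^4}.
\]
Write $k_j=k_j^0+l_jy_j$. We majorize the indicator function of $Q$ by $\prod_j\chi_0(y_j/2)$. We majorize those of the two intervals by translates and dilates of a fixed non-negative Schwartz function with Fourier support in $[-1,1]$. By Fourier inversion, the measure of the set is
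\begin{equation}\label{four}
\lesssim\epsilon_1\epsilon_2\prod_jl_j\int_{|\xi_2|\le1/\epsilon_2}\prod_j|m_j(\xi)|\,d\xi,\qquad m_j(\xi)=\int e^{i\Theta_j(y)}\chi_0(y/2)\,dy .
\end{equation}
Here $\xi\in\R^2$, and $\Theta_j$ is the part of $\xi_1U_1+\xi_2U_2$ that depends on $y_j$. In the rest of this proof, $c$ and $s$ denote the cosine and sine of $k_j^0+l_jy$, and $|y|\le\frac1{25}$. We compute
\[
\Theta_j'=-\frac{\mu_j}\mu\,\frac s\nu\,(\xi_1+\xi_2\eta),\qquad
\eta=\frac{c^2-\mu^2}{\nu^2c^2}=\frac{\nu^2-s^2}{\nu^2c^2},\qquad
\frac{d\eta}{dy}=-\frac{2\mu_j\mu^2s}{\nu c^3}.
\]

\emph{Case I: $|\xi_1|\ge|\xi_2|/2$.} Take $j=d$. Then $\eta=0$ at $y=0$, and \eqref{box} gives $|s|\sim\nu$ and $|\eta|\le\frac1{10}$. Also, $s/\nu$, $c/\mu$ and $\eta$ have bounded derivatives of all orders in $y$. So $|\Theta_d'|\gtrsim|\xi|$, and the higher derivatives of $\Theta_d$ are $O(|\xi|)$. Integration by parts gives $|m_d|\lesssim(1+|\xi|)^{-3}$. This region therefore contributes $O(1)$ to the integral in \eqref{four}.

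\emph{Case II: $|\xi_1|<|\xi_2|/2$.} We claim that, for every $j$ and $0<\delta\le\frac18$,
\begin{equation}\label{subl}
|\{y:|\Theta_j'|\le\delta|\xi_2|\}|\lesssim\delta .
\end{equation}
On this set $|s/\nu|\,|\eta+\xi_1/\xi_2|\le\delta$, because $\mu_j\ge\mu$.

Where $\eta\ge\frac34$, it follows that $|s/\nu|\le4\delta$. Then $|c|\sim1$, and $|d(s/\nu)/dy|=\mu_j|c|\sim1$. So this part has measure $O(\delta)$.

Where $\eta<\frac34$, the two formulas for $\eta$ show that $|c|<2\mu$ and $|s|>\nu/2$. Hence $|\eta+\xi_1/\xi_2|\le2\delta$ and $|d\eta/dy|\gtrsim1$. Since $\eta$ has at most two intervals of monotonicity, this part also has measure $O(\delta)$. This proves \eqref{subl}.

The function $c^3\Theta_j''$ is a trigonometric polynomial of bounded degree in $k_j$. So $\Theta_j'$ has a bounded number of intervals of monotonicity. Now \eqref{vdc}, and \eqref{subl} with $\delta=|\xi_2|^{-1/2}$, give $|m_j|\lesssim(1+|\xi_2|)^{-1/2}$ for every $j$.

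Altogether, the integral in \eqref{four} is
\[
\lesssim1+\int_0^{1/\epsilon_2}\xi_2(1+\xi_2)^{-d/2}d\xi_2\lesssim\Gamma_d(1/\epsilon_2).
\]
Since $\epsilon_1\epsilon_2\prod_jl_j\sim\delta_1\delta_2\nu^{d-6}\prod_j\mu_j$, the lemma follows.
\end{proof}

\section{Interpolation, decomposition and sampling}\label{AB}

The results of this appendix are standard. Part (b) of the first lemma is Bourgain's argument \cite{Bo85}.

\begin{lemma}\label{Lint}
Let $A$ and $A_T$ be convolution operators, and let $X_0,X_1\in[0,\frac12]^2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The norms $\|A\|_{a,b}$ and $[A]_{a,b}$ are symmetric in $(a,b)$ and non-increasing in each variable. The function $\log[A]_{a,b}$ is convex.
\item Let $A=\sum_{T=1,2,4,\dots}A_T$, where $[A_T]_{X_0}\le T^{\alpha_0}$ and $[A_T]_{X_1}\le T^{-\alpha_1}$ with $\alpha_0,\alpha_1>0$. Then $[A]_X\lesssim1$ at $X=(1-\theta)X_0+\theta X_1$, where $\theta=\frac{\alpha_0}{\alpha_0+\alpha_1}$.
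\item Suppose that $[A]_{X_0},[A]_{X_1}\le1$, and that $X_0$ and $X_1$ differ in both coordinates. Then $\|A\|_X\lesssim1$ for every $X\in(X_0,X_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), symmetry follows by transposing and reflecting $n\mapsto-n$. The other claims are immediate from the definitions. For (b), test with $f,g$ and use
\[
\sum_T\min\{c_0T^{\alpha_0},c_1T^{-\alpha_1}\}\lesssim c_0^{1-\theta}c_1^\theta .
\]
Part (c) is the off-diagonal Marcinkiewicz theorem \cite[Theorem~1.4.19]{Gr14}. It yields the strong type because $r\le s$ in \eqref{norms}.
\end{proof}

\begin{lemma}\label{LLP}
Let $0\le a,b<\frac12$, and let $A=m(D)$ with $m$ bounded. Then
\[
\|A\|_{a,b}\lesssim\sup_\chi\|A\chi(D)\|_{a,b},
\]
where $\chi$ runs over the cutoffs of all boxes.
\end{lemma}

\begin{proof}
Take a smooth Whitney partition $\sum_i\varphi_i^2=1$ of $\T\setminus\frac\pi2\Z$, with $\varphi_i$ real and supported in $|k-k^{(i)}|\le\frac1{100}|\sin k^{(i)}\cos k^{(i)}|$. For $1<r\le2$, the Littlewood--Paley inequality on $\Z$ (see \cite{EG77}) and Minkowski's inequality give
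\[
\Bigl(\sum_i\|\varphi_i(D)f\|_r^2\Bigr)^{1/2}\le\Bigl\|\Bigl(\sum_i|\varphi_i(D)f|^2\Bigr)^{1/2}\Bigr\|_r\lesssim\|f\|_r .
\]
We apply this in one variable at a time, using Minkowski's inequality for the sum over the other variables. For $\varphi_{\mathbf i}(k)=\prod_j\varphi_{i_j}(k_j)$ we obtain
\[
\sum_{\mathbf i}\|\varphi_{\mathbf i}(D)f\|_r^2\lesssim\|f\|_r^2\qquad\text{on }\Z^d.
\]
Let $\chi_{\mathbf i}$ be the cutoff of the box centred at $k^0=(k^{(i_1)},\dots,k^{(i_d)})$. It equals $1$ on the support of $\varphi_{\mathbf i}$, because $|\sin k_j^0\cos k_j^0|\le l_j$. Hence
\[
\langle Af,g\rangle=\sum_{\mathbf i}\bigl\langle A\chi_{\mathbf i}(D)\varphi_{\mathbf i}(D)f,\varphi_{\mathbf i}(D)g\bigr\rangle .
\]
The lemma follows from the Cauchy--Schwarz inequality, since both $r$ and the exponent dual to $s$ lie in $(1,2]$.
\end{proof}

\begin{lemma}\label{Lsam}
Let $f$ be a function on $\R^d$ whose Fourier transform is supported in a cube of side $10$. For $0<\epsilon\le1$ and $1\le r\le\infty$,
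\[
\|f(\epsilon\,\cdot)\|_{\ell^r(\Z^d)}\lesssim\epsilon^{-d/r}\|f\|_{L^r},\qquad\|f\|_{\ell^{4,\infty}(\Z^d)}\lesssim\|f\|_{L^{4,\infty}} .
\]
\end{lemma}

\begin{proof}
We have $f=\varphi*f$, where $\varphi$ is a modulation of a fixed Schwartz function. The map $g\mapsto((\varphi*g)(\epsilon n))_{n\in\Z^d}$ has norm $O(\epsilon^{-d})$ from $L^1$ to $\ell^1$, and norm $O(1)$ from $L^\infty$ to $\ell^\infty$. Both claims follow by real interpolation.
\end{proof}

\end{document}
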